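\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\QCov}{qCov}
\newcommand{\im}{\mathrm{i}}

\title{Quantum covariance, quantum Fisher information\\
and a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gibilisco, Hiai and Petz proved a determinant inequality between quantum
covariance and quantum Fisher information and described its case of equality.
Here both statements are read off from one sum of squares. The proof consists
of a one-line estimate for increasing functions and the Cauchy--Binet formula.
It also gives the best constant for each state.
\end{abstract}

\section{Introduction}

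Variance and Fisher information are linked in statistics by the Cram\'er--Rao
inequality, whose quantum form goes back to Helstrom \cite{He}. In the quantum
setting each of the two concepts has many versions, and they are linked in a
second way: an observable which does not commute with the state must fluctuate,
and Fisher information bounds the fluctuation from below.

For several observables this is an inequality between determinants. A general
form of it, together with the case of equality, is the main theorem of
Gibilisco, Hiai and Petz \cite[Theorem 3]{GHP}. Our aim is a simpler proof of
that theorem. Section 2 contains the definitions and Section 3 describes the
earlier proofs. The new proof is in Section 4; it depends on none of the cited
results.

Throughout, a state is an $n\times n$ positive definite matrix $D$ of trace
$1$, and an observable is a self-adjoint $n\times n$ matrix $A$. We work in a
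basis where $D=\Diag(\lambda_1,\dots,\lambda_n)$ and write
$$
A^\circ:=A-(\Tr DA)I
$$
for the centered observable.

\section{From standard functions to Fisher information and covariance}

A function $f:(0,\infty)\to(0,\infty)$ is {\bf standard} when it is operator
monotone and satisfies $f(1)=1$ and $f(x)=xf(1/x)$. In particular $f$ is
increasing, so the limit $f(0):=\lim_{x\to0}f(x)$ exists and $f\ge f(0)\ge0$.
The associated mean
$$
M_f(a,b):=b\,f(a/b)\qquad(a,b>0)
$$
is symmetric, and $M_f(a,a)=a$.

Standard functions parametrize the Fisher informations and the covariances
which are monotone under coarse-graining, see Petz \cite{P96,P02}. We need only
the resulting formulas and take them as definitions. The {\bf quantum Fisher
information} is
\begin{equation}\label{E:fisher}
\gamma_D^f(A,B):=\sum_{k,l}\frac{\overline{A_{kl}}\,B_{kl}}
{M_f(\lambda_k,\lambda_l)}
\end{equation}
for arbitrary matrices $A,B$. The {\bf quantum covariance} of observables $A,B$
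with respect to a standard function $g$ is
\begin{align}
\QCov_D^g(A,B)&:=\sum_{k,l}M_g(\lambda_k,\lambda_l)\,
\overline{A_{kl}}\,B_{kl}-(\Tr DA)(\Tr DB)\notag\\
&\phantom{:}=\sum_{k,l}M_g(\lambda_k,\lambda_l)\,
\overline{A^\circ_{kl}}\,B^\circ_{kl}.\label{E:cov}
\end{align}
The two expressions agree because $M_g(\lambda_k,\lambda_k)=\lambda_k$ and
$\sum_k\lambda_k=1$. For $g(x)=(1+x)/2$ one obtains the symmetrized covariance
$\Cov_D(A,B)=\mathrm{Re}\,\Tr DA^\circ B^\circ$.

\section{Commutators and the uncertainty principle}

Robertson \cite{Rob} bounded the determinant of the covariance matrix of
observables $A_1,\dots,A_m$ by means of the commutators $[A_i,A_j]$. His bound
is zero for odd $m$. The {\bf dynamical uncertainty principle} uses commutators
with the state instead:
\begin{equation}\label{E:dyn}
\Det\big[\Cov_D(A_i,A_j)\big]_{i,j=1}^m\ge
\Det\Big[\frac{f(0)}2\,\gamma_D^f(\im[D,A_i],\im[D,A_j])\Big]_{i,j=1}^m .
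\end{equation}
(The factors $\im$ cancel in (\ref{E:fisher}) and will be omitted.) After work
on one and two observables, see for example \cite{Luo,Ko,YFK,Ha,GII1}, the
inequality was conjectured in \cite{GII2} and established in \cite{GII3,An}. In
\cite{GHP} it was extended to $\QCov_D^g$, with $f(0)/2$ replaced by any
constant $c>0$ such that
\begin{equation}\label{E:hyp}
g(x)\ge c\,\frac{(x-1)^2}{f(x)}\qquad(x>0).
\end{equation}
Versions for von Neumann algebras are in \cite{PS,GI}.

Two methods have been used for matrices. Gibilisco, Imparato and Isola
\cite{GII3} expand the difference of the two sides of (\ref{E:dyn}) into
non-negative terms. They separate real and imaginary parts, and the computation
is supported by three appendices. The signs of their coefficients come from the
theorem of \cite{GII1} that
$$
\tilde f(x):=\frac12\Big(x+1-(x-1)^2\frac{f(0)}{f(x)}\Big)
$$
is again standard.

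The shorter proofs \cite{An,GHP,ACH,LA} show that the difference of the two
matrices is positive semidefinite, and then apply the monotonicity of the
determinant or Minkowski's determinant inequality. The case of equality takes a
further argument. In \cite{GHP} this consists of the strict monotonicity of the
determinant and a proof that (\ref{E:hyp}) is always strict, where $x\le1$ and
$x\ge1$ are treated separately and the concavity of operator monotone functions
is used.

We return to the idea of a termwise comparison, which is due to \cite{GII3}.
Andai \cite{An} observed that the real parts in the formulas of that approach
can be dropped. Once this is done, the expansion is just the Cauchy--Binet
formula, and the signs of the coefficients follow from $f\ge f(0)$ and
$g\ge g(0)$.

\section{Inequalities}

The first step is to compare the means with the larger of their two arguments,
rather than with the difference.

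\begin{lemma}\label{L:mean}
Let $f,g$ be standard and $c>0$. Condition {\rm(\ref{E:hyp})} is equivalent to
$c\le f(0)g(0)$, and it implies
\begin{equation}\label{E:max}
M_f(a,b)\,M_g(a,b)\ge c\,\max(a,b)^2>c\,(a-b)^2\qquad(a,b>0).
\end{equation}
\end{lemma}

\begin{proof}
Letting $x\to0$ in (\ref{E:hyp}) gives $c\le f(0)g(0)$. This in turn gives
(\ref{E:max}), since we may assume $a\le b$, and then
$$
M_f(a,b)\,M_g(a,b)=b^2f(a/b)\,g(a/b)\ge b^2f(0)g(0)\ge c\,b^2>c\,(b-a)^2 .
$$
Finally, (\ref{E:max}) with $(a,b)=(x,1)$ gives back (\ref{E:hyp}).
\end{proof}

The second step is the classical Cauchy--Binet formula, written with weights.
We recall its proof.

\begin{lemma}\label{L:CB}
Let $X$ be a complex matrix with $m$ columns, and let a number $u_p$ be given
for each row index $p$. Then
$$
\Det\Big[\sum_p u_p\,\overline{X_{pi}}\,X_{pj}\Big]_{i,j=1}^m
=\sum_{|S|=m}u_S\,|\Det X_S|^2,\qquad u_S:=\prod_{p\in S}u_p,
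$$
where $X_S$ is the submatrix formed by the rows in the set $S$.
\end{lemma}

\begin{proof}
By linearity in each row, the left-hand side equals
$$
\sum_{p_1,\dots,p_m}\Big(\prod_{i=1}^m u_{p_i}\overline{X_{p_i i}}\Big)
\Det\big[X_{p_i j}\big]_{i,j=1}^m .
$$
Terms with a repeated index vanish. For the $m!$ orderings of a set $S$ the
last factor is $\pm\Det X_S$, with the sign of the ordering, so these terms add
up to $u_S\,\overline{\Det X_S}\,\Det X_S$.
\end{proof}

Now we prove the theorem of Gibilisco, Hiai and Petz.

\begin{Thm}\label{T:main}
Let $f,g$ be standard functions satisfying {\rm(\ref{E:hyp})} with some $c>0$.
For observables $A_1,\dots,A_m$ put
$$
G:=\big[\QCov_D^g(A_i,A_j)\big]_{i,j=1}^m,\qquad
H:=\big[c\,\gamma_D^f([D,A_i],[D,A_j])\big]_{i,j=1}^m .
$$
Then $\Det G\ge\Det H$. The two determinants are equal exactly when
$A_1^\circ,\dots,A_m^\circ$ are linearly dependent, and then both vanish.
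\end{Thm}

\begin{proof}
For each pair $p=(k,l)$ with $1\le k,l\le n$ set
$$
X_{pj}:=(A_j^\circ)_{kl},\qquad
w_p:=M_g(\lambda_k,\lambda_l),\qquad
v_p:=\frac{c\,(\lambda_k-\lambda_l)^2}{M_f(\lambda_k,\lambda_l)} .
$$
Since $[D,A_j]_{kl}=(\lambda_k-\lambda_l)X_{pj}$, formulas (\ref{E:fisher}),
(\ref{E:cov}) and Lemma \ref{L:CB} give
\begin{equation}\label{E:squares}
\Det G=\sum_{|S|=m}w_S\,|\Det X_S|^2,\qquad
\Det H=\sum_{|S|=m}v_S\,|\Det X_S|^2 .
\end{equation}
By (\ref{E:max}) we have $w_p>v_p\ge0$, so $w_S>v_S$ for every $S$. Hence
$\Det G\ge\Det H$, with equality exactly when all the minors $\Det X_S$ vanish.
In that case both sums are zero, and it occurs exactly when the columns of $X$,
that is $A_1^\circ,\dots,A_m^\circ$, are linearly dependent.
\end{proof}

The case $m>n^2$ is included, the sums being empty. Linear dependence may be
understood over $\mathbb C$ or over $\mathbb R$: if $\sum_j z_jA_j^\circ=0$,
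then taking adjoints shows that the real and the imaginary parts of the $z_j$
satisfy the same relation.

Operator monotonicity entered only through $f\ge f(0)$ and $g\ge g(0)$. Thus
the proof is valid for all positive increasing functions with the symmetry and
normalization of Section 2, whether or not they are concave.

No further work is needed to find the admissible constants. When $f(0)g(0)>0$,
Lemma \ref{L:mean} shows that $c=f(0)g(0)$ is admissible and is the largest
such constant. Its admissibility was obtained in \cite[Lemma 4]{GHP} from
tangent lines of concave functions. The choice $g(x)=(1+x)/2$ gives $c=f(0)/2$,
so (\ref{E:dyn}) follows without the transform $\tilde f$. (If $f(0)=0$, then
(\ref{E:dyn}) only says $\Det G\ge0$, which is clear from the first sum in
(\ref{E:squares}).)

The same expansion determines how much the inequality can be improved for a
fixed state. For one observable and the usual variance, the best constant was
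found by Kimura \cite{Ki}, following Yamashita, Mayumi and Kimura \cite{YMK}.
If $m>n(n-1)$, then every $S$ contains a diagonal pair and $\Det H=0$, so we
leave this case aside.

\begin{Thm}\label{T:best}
In the setting of Theorem {\rm\ref{T:main}}, let $m\le n(n-1)$ and let
$q_1\ge q_2\ge\dots\ge q_{n^2}$ be the numbers
$$
\frac{c\,(\lambda_k-\lambda_l)^2}
{M_f(\lambda_k,\lambda_l)\,M_g(\lambda_k,\lambda_l)}\qquad(1\le k,l\le n)
$$
listed with multiplicity. Then
\begin{equation}\label{E:best}
\Det H\le q_1\cdots q_m\,\Det G
\le\Big(1-\frac{\lambda_{\min}}{\lambda_{\max}}\Big)^{2m}\Det G .
\end{equation}
For every $D$ there are observables with $\Det G>0$ for which the first
inequality is an equality.
\end{Thm}

\begin{proof}
The listed numbers are the ratios $v_p/w_p$. Therefore
$v_S\le q_1\cdots q_m\,w_S$, and (\ref{E:squares}) gives the first inequality.
The second holds because, by (\ref{E:max}),
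$$
\frac{v_p}{w_p}\le\frac{(\lambda_k-\lambda_l)^2}{\max(\lambda_k,\lambda_l)^2}
\le\Big(1-\frac{\lambda_{\min}}{\lambda_{\max}}\Big)^2 .
$$

The ratios vanish on diagonal pairs, so $q_1,\dots,q_m$ are attained at
distinct off-diagonal pairs $p_1,\dots,p_m$. Using the matrix units $E_{kl}$,
define for $k<l$ the centered observables
$$
F_{(k,l)}:=E_{kl}+E_{lk},\qquad F_{(l,k)}:=\im(E_{kl}-E_{lk}),
$$
and take $A_j:=F_{p_j}$. The weights are symmetric in $k$ and $l$, so
$G=\Diag(2w_{p_1},\dots,2w_{p_m})$ and $H=\Diag(2v_{p_1},\dots,2v_{p_m})$.
This gives the equality.
\end{proof}

Finally, the expansion shows how $\Det H$ depends on $f$. For $c=f(0)/2$ and
$d=g(0)/2$ the next statement is in \cite{GII3}. The general form is Theorem 5
in the preprint of \cite{GHP}, where the sign of the conclusion is misprinted,
as the case $f=g$, $c>d$ shows.

\begin{Thm}
Let $f,g$ be standard and let $c,d>0$ satisfy $c/f(x)\ge d/g(x)$ for all $x>0$.
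Then for all observables $A_1,\dots,A_m$,
$$
\Det\big[c\,\gamma_D^f([D,A_i],[D,A_j])\big]_{i,j=1}^m\ge
\Det\big[d\,\gamma_D^g([D,A_i],[D,A_j])\big]_{i,j=1}^m .
$$
\end{Thm}

\begin{proof}
The second identity in (\ref{E:squares}) does not depend on (\ref{E:hyp}).
Replacing $(c,f)$ by $(d,g)$ leaves $X$ unchanged and increases none of the
non-negative weights $v_p$.
\end{proof}

\end{document}
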